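\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\title{The Dirichlet problem in a planar domain\\ with holomorphically collapsing holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

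\begin{document}
\maketitle

\noindent
{\bf Abstract:} We study the Dirichlet problem for the Laplace equation in a planar domain whose boundary points depend holomorphically on a parameter $\eps$ and may collide only when one of the coordinates $\eps_1,\dots,\eps_m$ vanishes. Nothing is assumed on the number, the regularity, or the arrangement of the holes. We prove that the solution is a holomorphic function of $\eps$, $\bar\eps$, and $\log|\eps_1|,\dots,\log|\eps_m|$, and that its expansion converges on every polydisc free of other collisions. On the unit polydisc, the terms of degree less than $n$ leave a relative error of at most $2\rho^n/(1-\rho)$ in the energy norm, where $\rho=\max|\eps_h|$. This bound is optimal. We then characterize the families whose solution operator is a convergent power series in the parameters and in reciprocals of logarithms. For finitely many holes this is always so if $m\le2$, with no relation between the parameters. If $m=3$ it can fail already for two holes.

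\section{Introduction}

Small holes which approach one another bring several length scales into a boundary value problem. For the Laplace equation, multiscale expansions have been constructed by Bonnaillie-No\"el, Dambrine, Tordeux, and Vial \cite{BDTV} for two holes with Neumann conditions. Bonnaillie-No\"el, Dambrine, and Lacave \cite{BDL} have treated Dirichlet conditions on finitely many planar $C^2$ holes of a common size, at distances much larger than that size. Clouds of many holes are the subject of the mesoscale approximations of Maz'ya and Movchan \cite{MM}. Another line of research, due to Lanza de Cristoforis \cite{La} and presented in the monograph \cite{DLM}, expresses the solution through analytic maps of the parameters and so leads to convergent series. See also Costabel, Dalla Riva, Dauge, and Musolino \cite{CDDM} for Lipschitz holes shrinking to a corner, and Abatangelo, Bonnaillie-No\"el, L\'ena, and Musolino \cite{ABLM} for the capacities of one small hole.

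Our starting point is the paper \cite{DM} of Dalla Riva and Musolino. They remove from a bounded planar domain $\Omega^o\ni0$ the closures of the two sets
\begin{equation}\label{two}
\eps_1p^1+\eps_1\eps_2\Omega_1\,,\qquad \eps_1p^2+\eps_1\eps_2\Omega_2\qquad(p^1\ne p^2)\,,
\end{equation}
where $\Omega^o$, $\Omega_1$, $\Omega_2$ have connected boundaries, and the sets and the Dirichlet data are of class $C^{1,\alpha}$. Their main result \cite[Thm.~6.6]{DM} writes the solution in terms of real analytic maps of $(\eps_1,\eps_2)$ and of the inverse of a $2\times2$ matrix which contains $\log|\eps_1|$ and $\log|\eps_1\eps_2|$. It provides no radius of convergence. The limit $(\eps_1,\eps_2)\to0$ is described in \cite[Prop.~7.4]{DM} up to the first correction, along curves on which $\log|\eps_1|/\log|\eps_1\eps_2|$ converges.

Here we show that such a representation needs only one property of \eqref{two}: the boundary points move holomorphically and do not collide as long as $\eps_1\eps_2\ne0$. We identify $\R^2$ with $\C$ and denote the unit disc by $\D$. Let $1\le m\le d$, let $P$ be a convex open neighbourhood of $0$ in $\C^d$, and set
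\[
P^*\equiv\{\eps\in P:\eps_1\cdots\eps_m\ne0\}\,,\qquad \ell_h\equiv\log\frac1{|\eps_h|}\,,\qquad \ell\equiv(\ell_1,\dots,\ell_m)\,.
\]
The last $d-m$ coordinates are regular parameters, such as positions or shapes. Let $\Gamma\subset\C$ be a non-polar compact set. Our standing assumption on the maps $\Phi_\eps:\Gamma\to\C$, $\eps\in P^*$, is that
\begin{equation}\label{H}
\begin{split}
&\text{$\Phi_\eps(\xi)$ is bounded on $P^*\times\Gamma$, holomorphic in $\eps$, and injective in $\xi$,}\\
&\text{and $\Phi_{\eps^*}$ is the identity for some $\eps^*\in P^*$.}
\end{split}
\end{equation}
In other words, $\Phi$ is a bounded holomorphic motion over $P^*$. The last condition merely labels the boundary points by their position at $\eps^*$, and in examples we use other labels when convenient. Besides \eqref{two}, the assumption covers clusters of clusters of any depth with an independent parameter for each size and each distance, holes which change shape, and infinitely many holes. An example with infinitely many scales is
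\begin{equation}\label{cantor}
\Phi_\eps(\Gamma)=\partial\D\cup\Bigl\{\sum_{k\ge1}\pm(\eps/2)^k\Bigr\}\,,\qquad 0<|\eps|<1\,.
\end{equation}

Let $f$ be the restriction to $\Gamma$ of a continuous real function in $H^1(\C)$; any Lipschitz function will do. With $\Gamma(\eps)\equiv\Phi_\eps(\Gamma)$, we denote by $u_\eps$ the bounded Perron--Wiener solution of
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
\Delta u=0&\text{in }\C\setminus\Gamma(\eps)\,,\\
u=f\circ\Phi_\eps^{-1}&\text{on }\Gamma(\eps)\,.
\end{array}\right.
\end{equation}
If $\Gamma(\eps)$ is the boundary of a perforated domain, then $u_\eps$ restricts to the usual solution in that domain.

Our first result, Theorem \ref{main}, concerns an arbitrary $\Gamma$ and a polydisc $P$, which we may take to be $\D^d$. It represents $u_\eps$ by a holomorphic function of $(\eps,\bar\eps,\ell)$, regarded as independent variables in $\D^d\times\D^d\times\{\re\ell_h>0\}$. If $u_\eps^{(n)}$ is the potential generated by the terms of degree less than $n$ in $(\eps,\bar\eps)$, then
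\begin{equation}\label{error}
\|\nabla(u_\eps-u_\eps^{(n)})\|_{L^2(\C)}\le\frac{2\rho^n}{1-\rho}\,\|\nabla u_\eps\|_{L^2(\C)}\,,\qquad \rho\equiv\max_{h\le d}|\eps_h|\,.
\end{equation}
No constant depending on the geometry appears, and the factor is optimal for every $n\ge1$ and every $\rho$.

For $K$ holes bounded by arbitrary continua, Theorem \ref{finite} gives a formula with the structure of \cite[Thm.~6.6]{DM},
\[
u_\eps\circ\Phi_\eps=U[\eps]+\bigl(V[\eps]+s(\ell)\bigr)^t\bigl(L(\ell)+R[\eps]\bigr)^{-1}F[\eps]\,,
\]
on any compact set of points which move along with the boundary. The vector $s(\ell)$ and the $K\times K$ matrix $L(\ell)$ are linear in $\ell$, with integer coefficients that record the orders of the collisions. The Taylor series of $U$, $V$, $R$, $F$ converge on every polydisc contained in $P$. Conversely, the operator from which they are built blows up where two holes come into contact (Proposition \ref{contact}).

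Theorem \ref{logs} determines when the inverse matrix, or its infinite dimensional counterpart, can itself be expanded in reciprocals of logarithms. For \eqref{two} we find that the solution is a convergent power series in the real parameters $\eps_1,\eps_2$ and in
\begin{equation}\label{gauges}
\frac1{\log|\eps_1^2\eps_2|}\,,\qquad\frac1{\log|\eps_2|}\,.
\end{equation}
Thus no relation between $\eps_1$ and $\eps_2$ is needed at any order. A series of this kind exists for every family with finitely many holes and $m\le2$, although the exponents inside the logarithms may be irrational. It does not exist when the two holes have independent sizes, and in that case we obtain a convergent series in $\eps$ and in the entries of $L(\ell)^{-1}$.

The proofs use no integral equations of the second kind. They rest on the fact that the logarithmic energy of a measure transported by $\Phi_\eps$ is pluriharmonic in $\eps$. Holomorphic motions were introduced by Ma\~n\'e, Sad, and Sullivan \cite{MSS}. For motions over the whole disc, where nothing collapses, Rodin \cite{Ro} proved that the Riemann map varies real analytically, while Ransford, Younsi, and Ai \cite{RYA} and Pouliasis \cite{Po} proved the continuity of logarithmic and condenser capacity. The preprint \cite{An} proves that logarithmic capacity is real analytic, and it too starts from the harmonicity of the transported energy. Our concern is the behaviour at the collisions. The splitting of the energy in Proposition \ref{NB} is an elementary analogue of Schmid's nilpotent orbit theorem \cite{Sc}, and the idea of keeping all the logarithms in the leading term appears in Ward, Henshaw, and Keller \cite{WHK}. The method is two-dimensional, and it gives no expansion for holes that become tangent or approach the outer boundary.

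Section \ref{prel} collects the tools. In Sections \ref{secNB} and \ref{secSJ} we separate the logarithms from the energy and from the potential. Section \ref{rep} contains the representation theorems, and Section \ref{as} the expansions at $\eps=0$.

\section{Logarithmic energy and pluriharmonic functions}\label{prel}

All measures are real Borel measures with compact support. We set
\[
v^\mu(y)\equiv\int\log\frac1{|y-\eta|}\,d\mu(\eta)\,,\qquad\cI(\mu,\nu)\equiv\int v^\mu\,d\nu\,,
\]
and we say that $\mu$ has finite energy if $\cI(|\mu|,|\mu|)<\infty$. The following facts are classical (cf.~Landkof \cite[Ch.~I]{Lk}, Saff and Totik \cite[\S\S I.1, II.4]{ST}, and Ransford \cite[Ch.~3--5]{Ra}).

\begin{lem}\label{classical}
The following statements hold.
\begin{enumerate}
\item[(i)] The measures of finite energy form a vector space, they vanish on Borel polar sets, and $\cI$ converges absolutely on them. If such a measure $\mu$ has total mass zero, then $v^\mu\in H^1_{\rm loc}(\C)$ and $\|\nabla v^\mu\|^2_{L^2(\C)}=2\pi\cI(\mu,\mu)$. Hence $\cI$ is a scalar product on the measures of finite energy and mass zero, and for these
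\begin{equation}\label{dual}
\Bigl|\int\chi\,d\mu\Bigr|^2\le\frac1{2\pi}\|\nabla\chi\|^2_{L^2(\C)}\,\cI(\mu,\mu)\qquad\forall\chi\in H^1(\C)\cap C(\C)\,.
\end{equation}
\item[(ii)] Let $\Sigma$ be compact and non-polar, and let $y\in\C\setminus\Sigma$. The harmonic measure $\omega_y$ of the complement of $\Sigma$ in the Riemann sphere is a probability measure of finite energy on $\Sigma$. The function $v^{\omega_y}+\log|y-\cdot|$ is constant on $\Sigma$ outside a polar set. The Perron--Wiener solution with continuous datum $g$ is $y\mapsto\int g\,d\omega_y$.
\item[(iii)] The equilibrium measure of $\Sigma$ has energy $\log(1/{\rm cap}\,\Sigma)$, and its potential is constant on $\Sigma$ outside a polar set. Capacity does not increase under $1$-Lipschitz maps, and a segment of length $r$ has capacity $r/4$.
\end{enumerate}
\end{lem}

We denote by $\cP$ the space of the functions on $P^*$ of the form
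\[
\phi(\eps)=\sum_{h=1}^mc_h\ell_h+\re b(\eps)\,,\qquad c_h\in\R\,,\quad b\text{ holomorphic on }P\,,\quad\im b(\eps^*)=0\,.
\]

\begin{lem}\label{harnack}
The following statements hold, with constants independent of $\phi\in\cP$.
\begin{enumerate}
\item[(i)] For each compact $P'\subset P$ there is a compact $P''\subset P^*$ such that
$\sum_h|c_h|+\sup_{P'}|b|\le C\sup_{P''}|\phi|$. In particular, $\phi$ determines $c_h$ and $b$.
\item[(ii)] If $\phi\ge0$, then $c_h\ge0$, and $C^{-1}\phi(\eps^*)\le\phi\le C\phi(\eps^*)$ on each compact subset of $P^*$.
\end{enumerate}
\end{lem}
\begin{proof}
The mean of $\phi$ on a small torus $\{|\eps_h|=r_h,\ h\le d\}$ is $\sum_{h\le m}c_h\log(1/r_h)+\re b(0)$. Comparing two tori which differ in one radius, we bound $c_h$. Hence we bound $\re b$ on compact subsets of $P^*$. Each point of $P$ is the centre of a closed polydisc in $P$ whose distinguished boundary lies in $P^*$. So the maximum principle bounds $\re b$ on compact subsets of $P$. Interior estimates and the Cauchy--Riemann equations then bound $db$, and thus $b$. This proves (i).

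If $\phi\ge0$, we get $c_h\ge0$ by letting $\eps_h\to0$ with the other coordinates fixed. The rest of (ii) is Harnack's inequality in the connected open set $P^*$.
\end{proof}

If $\cH$ is a real Hilbert space, we extend its scalar product \emph{bilinearly} to the complexification $\cH_\C$. A bounded operator on $\cH_\C$ can be written as $T=T'+iT''$, where $T'$ and $T''$ act on $\cH$. We set $\re T\equiv T'$ and $\overline T\equiv T'-iT''$. Transposes and symmetry refer to the bilinear product.

\begin{lem}\label{accretive}
If $T$ is symmetric and $\re T\ge cI$ with $c>0$, then $T$ is invertible and $\re\langle T^{-1}\psi,\psi\rangle\ge0$ for all $\psi\in\cH$.
\end{lem}
\begin{proof}
The numbers $\langle T'\mu,\bar\mu\rangle$ and $\langle T''\mu,\bar\mu\rangle$ are real. Hence $\re\langle T\mu,\bar\mu\rangle\ge c\|\mu\|^2$, and the Lax--Milgram theorem applies. For $\mu=T^{-1}\psi$, the number $\langle\mu,\psi\rangle$ is the conjugate of $\langle T\mu,\bar\mu\rangle$.
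\end{proof}

We shall also use the standard fact that a locally bounded map into a Banach space is holomorphic if its compositions with a norming family of functionals are holomorphic.

\section{The auxiliary operators $N_h$ and $B$}\label{secNB}

We begin with the kernel
\[
k_\eps(\xi,\eta)\equiv\log\frac1{|\Phi_\eps(\xi)-\Phi_\eps(\eta)|}\,,\qquad\xi,\eta\in\Gamma\,,\ \xi\ne\eta\,.
\]
Let $M\equiv\sup|\Phi|$. By Riemann's extension theorem, $\eps\mapsto\Phi_\eps(\xi)-\Phi_\eps(\eta)$ is holomorphic on $P$. We denote by $n_h(\xi,\eta)$ its order of vanishing along $\{\eps_h=0\}$.

\begin{prop}\label{kernel}
Each $\Phi_\eps$ is a homeomorphism onto $\Gamma(\eps)$, and both $\Phi_\eps$ and its inverse preserve the measures of finite energy. Moreover, $\eps\mapsto k_\eps(\xi,\eta)$ belongs to $\cP$, with
\begin{equation}\label{ksplit}
k_\eps(\xi,\eta)=\sum_{h=1}^mn_h(\xi,\eta)\ell_h+\re a(\eps;\xi,\eta)\,.
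\end{equation}
The functions $n_h$ and $a$ are symmetric in $(\xi,\eta)$ and continuous for $\xi\ne\eta$. Locally uniformly in $\eps\in P$, they are bounded in modulus by $C\log(3M/|\xi-\eta|)$.
\end{prop}
\begin{proof}
Divide $\Phi_\eps(\xi)-\Phi_\eps(\eta)$ by $\prod_h\eps_h^{n_h}$. The quotient has no zeros in $P^*$, and it does not vanish identically on any of the connected sets $P\cap\{\eps_h=0\}$. Its zero set has codimension at least two and is therefore empty. Since $P$ is convex, the quotient has a holomorphic logarithm, and \eqref{ksplit} follows.

We apply Lemma \ref{harnack} to the positive function $k_\eps(\xi,\eta)+\log3M$, whose value at $\eps^*$ is $\log(3M/|\xi-\eta|)$. This gives the bound on $n_h$ and $a$. It also shows that the function is comparable with its value at $\eps^*$, locally uniformly in $P^*$. Hence $\Phi_\eps$ and its inverse are H\"older continuous and preserve finite energy, and $\Phi$ is jointly continuous (a form of the $\lambda$-lemma of \cite{MSS}). The continuity of $n_h$ and $a$ now follows from Lemma \ref{harnack} (i).
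\end{proof}

Let $\cM_0$ be the space of the measures on $\Gamma$ with finite energy and mass zero. We denote by $\cH$ its completion for the scalar product $\langle\cdot,\cdot\rangle\equiv\cI$, and we set $\widetilde P\equiv\{\bar z:z\in P\}$. Whenever a map $B[z,w]$ is holomorphic on $P\times\widetilde P$, we abbreviate $B[\eps,\bar\eps]$ to $B[\eps]$.

\begin{prop}\label{NB}
There exist bounded symmetric operators $N_1,\dots,N_m\ge0$ on $\cH$ and a holomorphic map $B$ from $P\times\widetilde P$ to the bounded symmetric operators on $\cH_\C$ with the following properties, where $N(t)\equiv\sum_ht_hN_h$.
\begin{enumerate}
\item[(i)] The operator $B[\eps]$ is real and pluriharmonic in $\eps\in P$, and
\begin{equation}\label{realpart}
\re B[z,w]=\tfrac12\bigl(B[z]+B[\bar w]\bigr)\qquad\forall(z,w)\in P\times\widetilde P\,.
\end{equation}
\item[(ii)] For $\eps\in P^*$, the operator $E(\eps)\equiv N(\ell)+B[\eps]$ satisfies
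\[
\langle E(\eps)\mu,\nu\rangle=\cI(\Phi_{\eps*}\mu,\Phi_{\eps*}\nu)\qquad\forall\mu,\nu\in\cM_0\,.
\]
We have $E(\eps^*)=I$, and $C^{-1}I\le E(\eps)\le CI$ locally uniformly in $P^*$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\mu,\nu\in\cM_0$ we consider the symmetric bilinear forms
\[
\langle N_h\mu,\nu\rangle\equiv\iint n_h\,d\mu\,d\nu\,,\qquad\langle A(\eps)\mu,\nu\rangle\equiv\iint a(\eps;\cdot,\cdot)\,d\mu\,d\nu\,.
\]
The diagonal is a null set, because the measures have no atoms. By Proposition \ref{kernel} the integrals converge absolutely, and the second is holomorphic in $\eps\in P$. Thus
\[
\cI(\Phi_{\eps*}\mu,\Phi_{\eps*}\mu)=\sum_h\ell_h\langle N_h\mu,\mu\rangle+\re\langle A(\eps)\mu,\mu\rangle
\]
belongs to $\cP$. This function is nonnegative by Lemma \ref{classical} (i), although $\mu$ changes sign, and it equals $\|\mu\|^2$ at $\eps^*$. Lemma \ref{harnack} yields
\[
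0\le\langle N_h\mu,\mu\rangle\le C\|\mu\|^2\,,\qquad|\langle A(\eps)\mu,\mu\rangle|\le C\|\mu\|^2
\]
locally uniformly in $P$, as well as the two-sided bound in (ii). By polarization and density the forms define bounded operators, and $A$ is holomorphic. It remains to set
\[
B[z,w]\equiv\tfrac12\bigl(A(z)+\overline{A(\bar w)}\bigr)\,.
\]
Then $B[\eps]=\re A(\eps)$, and \eqref{realpart} follows.
\end{proof}

By (ii), a change of the base point $\eps^*$ only replaces the norm of $\cH$ by an equivalent one. So we may shrink $P$ whenever we wish.

\section{The auxiliary maps $S_h$ and $J$}\label{secSJ}

We next recover $u_\eps$ from $E(\eps)^{-1}$. By \eqref{dual}, there is a unique $\ff\in\cH$ with $\langle\ff,\mu\rangle=\int f\,d\mu$ for all $\mu\in\cM_0$. We fix a probability measure $\sigma$ of finite energy on $\Gamma$ and set
\[
v_\eps[\mu]\equiv v^{\Phi_{\eps*}\mu}-\cI(\Phi_{\eps*}\mu,\Phi_{\eps*}\sigma)\qquad\forall\mu\in\cM_0\,.
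\]
For every probability measure $\tau$ of finite energy in $\C$ we have
\begin{equation}\label{mean}
\int v_\eps[\mu]\,d\tau=\cI(\Phi_{\eps*}\mu,\tau-\Phi_{\eps*}\sigma)\,,
\end{equation}
which is continuous in $\mu$ by the Cauchy--Schwarz inequality. Also,
\begin{equation}\label{energy}
\|\nabla v_\eps[\mu]\|^2_{L^2(\C)}=2\pi\langle E(\eps)\mu,\mu\rangle\,.
\end{equation}
Hence $v_\eps$ extends to a continuous map from $\cH$ to $H^1_{\rm loc}(\C)$. The extension satisfies \eqref{energy}, and its values are harmonic off $\Gamma(\eps)$.

\begin{prop}\label{solution}
Let $\eps\in P^*$. Everywhere off $\Gamma(\eps)$, and almost everywhere in $\C$, we have
\[
u_\eps=\int f\,d\sigma+v_\eps[E(\eps)^{-1}\ff]\,.
\]
\end{prop}
\begin{proof}
Let $y\notin\Gamma(\eps)$, and write the harmonic measure $\omega_y$ on $\Gamma(\eps)$ as $\Phi_{\eps*}\nu$. For $\mu\in\cM_0$, Lemma \ref{classical} (ii), Fubini's theorem, and \eqref{mean} give
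\[
v_\eps[\mu](y)=\int v_\eps[\mu]\,d\omega_y=\langle E(\eps)\mu,\nu-\sigma\rangle\,.
\]
The first and last terms are continuous in $\mu\in\cH$. For $\mu=E(\eps)^{-1}\ff$ the last term is $\int f\,d\nu-\int f\,d\sigma$, and $\int f\,d\nu=u_\eps(y)$. If $\Gamma(\eps)$ has positive area, we apply \eqref{mean} in the same way to the normalized area measures of its Borel subsets. The two sides of the asserted identity have the same mean on all of them.
\end{proof}

Accordingly, we call $E(\eps)^{-1}$ the \emph{solution operator}. To evaluate $u_\eps$ at different scales, we call \emph{observation set} a compact set $X\subset\C\setminus\Gamma$ together with an extension of $\Phi$ to $\Gamma\cup X$ which still satisfies \eqref{H}. For \eqref{two}, the points of $X$ may be fixed, or move as $\eps_1x$, or move as $\eps_1p^j+\eps_1\eps_2x$.

\begin{prop}\label{SJ}
Let $X$ be an observation set. There exist bounded operators $S_h:\cH\to C(X)$ and a holomorphic map $J$ from $P\times\widetilde P$ to the bounded operators $\cH_\C\to C(X;\C)$ such that, with $S(t)\equiv\sum_ht_hS_h$,
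\begin{equation}\label{pointwise}
u_\eps\circ\Phi_\eps=\int f\,d\sigma+\bigl(S(\ell)+J[\eps]\bigr)E(\eps)^{-1}\ff\quad\text{on }X\,,\qquad\forall\eps\in P^*\,.
\end{equation}
\end{prop}
\begin{proof}
We apply Proposition \ref{kernel} to $\Gamma\cup X$. For $\mu\in\cM_0$ and $x\in X$, the function $\eps\mapsto v_\eps[\mu](\Phi_\eps(x))$ belongs to $\cP$. Its coefficients $c_h$ and $b$ are
\begin{equation}\label{Sdef}
S_h\mu(x)\equiv\iint n_h\,d(\delta_x-\sigma)\,d\mu\,,\qquad J_0(\eps)\mu(x)\equiv\iint a(\eps;\cdot,\cdot)\,d(\delta_x-\sigma)\,d\mu\,,
\end{equation}
and they are continuous in $x$. Let $\eps$ range in a compact subset of $P^*$. Then the distance between $\Phi_\eps(X)$ and $\Gamma(\eps)$ exceeds some $r>0$. In \eqref{mean} we take for $\tau$ the uniform measure on the circle of centre $\Phi_\eps(x)$ and radius $r$. The energy of $\tau-\Phi_{\eps*}\sigma$ is uniformly bounded, so that $|v_\eps[\mu](\Phi_\eps(x))|\le C\|\mu\|$.

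By Lemma \ref{harnack} (i), $S_h$ is bounded and $J_0$ is locally bounded on $P$, hence holomorphic. We set $J[z,w]\equiv\frac12(J_0(z)+\overline{J_0(\bar w)})$ and conclude by Proposition \ref{solution}.
\end{proof}

\section{Holomorphic representation of $u_\eps$}\label{rep}

Identity \eqref{realpart} carries the positivity of the energy over to independent values of $\eps$ and $\bar\eps$. This is the source of both theorems of this section. The first holds for every $\Gamma$.

\begin{thm}\label{main}
Let $P=\D^d$ and $\C_+\equiv\{\zeta\in\C:\re\zeta>0\}$. The following statements hold.
\begin{enumerate}
\item[(i)] The operator $T(z,w,t)\equiv(N(t)+B[z,w])^{-1}$ exists and is holomorphic on $\D^d\times\D^d\times\C_+^m$, and $E(\eps)^{-1}=T(\eps,\bar\eps,\ell)$. For each observation set $X$ there is a holomorphic map $\mathcal U$ from the same domain to $C(X;\C)$ such that $u_\eps\circ\Phi_\eps=\mathcal U(\eps,\bar\eps,\ell)$ on $X$ for all $\eps\in P^*$.
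\item[(ii)] Let $T_k$ be the homogeneous part of degree $k$ in $(z,w)$ of $T$, and let
\[
u_\eps^{(n)}\equiv\int f\,d\sigma+\sum_{k<n}v_\eps[T_k(\eps,\bar\eps,\ell)\ff]\,.
\]
Then \eqref{error} holds for all $\eps\in P^*$ and all $n\ge1$.
\item[(iii)] For each $n\ge1$ and $\rho\in\,]0,1[$, the factor $2\rho^n/(1-\rho)$ is the smallest one for which \eqref{error} holds for all $\Gamma$, $\Phi$, and $f$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $N\equiv N_1+\dots+N_m$. On the torus $\{|\eps_h|=r,\ h\le d\}$ the inequality $E(\eps)\ge0$ reads $B[\eps]\ge-\log(1/r)N$. By the maximum principle the same bound holds on $r\D^d$. Letting $r\to1$, we get $B[\eps]\ge0$ on $\D^d$. Harnack's inequality for $\langle B[\cdot]\mu,\mu\rangle$ then gives
\begin{equation}\label{coercive}
I=E(\eps^*)\le C\,(N+B[\eps])
\end{equation}
locally uniformly in $\eps\in\D^d$. By \eqref{realpart}, the real part of $N(t)+B[z,w]$ is
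\[
N(\re t)+\tfrac12\bigl(B[z]+B[\bar w]\bigr)\,,
\]
which is bounded below by a positive multiple of $I$. So Lemma \ref{accretive} applies, and the inverse is holomorphic. By \eqref{pointwise} we may take $\mathcal U\equiv\int f\,d\sigma+(S(t)+J[z,w])T(z,w,t)\ff$.

(ii) Fix $\eps\in P^*$, and hence $\ell$ and $\rho$. For $\psi\in\cH$ let
\[
\varphi(\zeta)\equiv\langle T(\zeta\eps/\rho,\zeta\bar\eps/\rho,\ell)\psi,\psi\rangle\,,\qquad\zeta\in\D\,.
\]
By Lemma \ref{accretive} we have $\re\varphi\ge0$, and $\varphi$ is real for real $\zeta$. By the Herglotz theorem, there is a positive measure $\beta$ on $\partial\D$ with $\varphi(\zeta)=\int\frac{1+\zeta\kappa}{1-\zeta\kappa}\,d\beta(\kappa)$. Consider the real symmetric operator $D\equiv E(\eps)^{-1}-\sum_{k<n}T_k(\eps,\bar\eps,\ell)$. The number $\langle D\psi,\psi\rangle$ is the sum of the terms of degree at least $n$ in the Taylor series of $\varphi$, evaluated at $\rho$. Since $|1-\rho\kappa|\le1+\rho$, we obtain
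\[
|\langle D\psi,\psi\rangle|=\Bigl|\int\frac{2(\rho\kappa)^n}{1-\rho\kappa}\,d\beta\Bigr|
\le\frac{2\rho^n}{1-\rho}\int\frac{1-\rho^2}{|1-\rho\kappa|^2}\,d\beta
=\frac{2\rho^n}{1-\rho}\langle E(\eps)^{-1}\psi,\psi\rangle\,.
\]
Therefore $\|E(\eps)^{1/2}DE(\eps)^{1/2}\|\le2\rho^n/(1-\rho)$. We apply this operator to $E(\eps)^{-1/2}\ff$. As $u_\eps-u_\eps^{(n)}=v_\eps[D\ff]$, inequality \eqref{error} follows from \eqref{energy}.

(iii) Take $m=d=1$ and $0<\delta<1$. Keep the circle $|\xi|=2$ fixed, and move the two segments $\pm\delta/2+i[-1/2,1/2]$ by $\xi\mapsto\xi+\eps\bar\xi$. Let $f=1$ on one segment and $f=0$ elsewhere. Here $N=0$, so $T$ does not depend on $t$. The function $\varphi_\delta(\zeta)\equiv\langle T(\zeta,\zeta)\ff,\ff\rangle$ has nonnegative real part.

For $\zeta\in\,]0,1[$, the number $2\pi\varphi_\delta(\zeta)=\|\nabla u_\zeta\|^2_{L^2}$ is the capacity of a condenser with parallel plates of length $1-\zeta$ at distance $(1+\zeta)\delta$. As is well known, it equals the ratio of the length to the distance up to $O(\log(1/\delta))$ as $\delta\to0$. By Vitali's theorem,
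\[
2\pi\delta\,\varphi_\delta(\zeta)\to\frac{1-\zeta}{1+\zeta}\qquad\text{locally uniformly in }\D\,.
\]
At $\zeta=\rho$, the terms of degree at least $n$ of the limit add up to $2(-\rho)^n/(1+\rho)$. By the Cauchy--Schwarz inequality, the relative error at $\eps=\rho$ is at least $|\langle D\ff,\ff\rangle|/\varphi_\delta(\rho)$. This quotient tends to $2\rho^n/(1-\rho)$.
\end{proof}

The terms of the series come from a single limit problem. Indeed, if $B_j$ is the homogeneous part of degree $j$ of $B$, then $T_0=(N(\ell)+B[0])^{-1}$ and $T_k=-T_0\sum_{j=1}^kB_jT_{k-j}$.

\medskip

We return to a general $P$. We say that there are \emph{finitely many holes} if
\begin{equation}\label{fin}
\text{$\Gamma$ has finitely many connected components $\Gamma_0,\dots,\Gamma_K$, $K\ge1$, and none is a point.}
\end{equation}

\begin{lem}\label{constant}
Assume \eqref{fin}. For all $i,j\in\{0,\dots,K\}$, the function $n_h$ has a constant value $n_h^{i,j}$ on the pairs $(\xi,\eta)\in\Gamma_i\times\Gamma_j$ with $\xi\ne\eta$.
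\end{lem}
\begin{proof}
By Proposition \ref{kernel}, $n_h$ is locally constant off the diagonal. This settles the case $i\ne j$. Let $i=j$ and set $n_h(\xi,\xi)\equiv\infty$. Being an order of vanishing, $n_h$ satisfies
\[
n_h(\xi,\xi')\ge\min\{n_h(\xi,\eta),n_h(\eta,\xi')\}\,.
\]
Let $k$ be its minimum on $\Gamma_j\times\Gamma_j$, and suppose that $n_h(\eta,\eta')>k$ for two distinct points of $\Gamma_j$. Then
\[
\{\xi\in\Gamma_j:n_h(\xi,\eta)>k\}=\{\xi\in\Gamma_j:n_h(\xi,\eta')>k\}\,.
\]
The indicator of this nonempty set is locally constant away from $\eta$ and also away from $\eta'$. So the set is the whole of $\Gamma_j$. It follows that $n_h>k$ on $\Gamma_j\times\Gamma_j$, a contradiction.
\end{proof}

We fix probability measures $\sigma_j$ of finite energy on $\Gamma_j$ and take $\sigma=\sigma_0$. By \eqref{dual}, the map $Q\mu\equiv(\mu(\Gamma_1),\dots,\mu(\Gamma_K))$ extends continuously to $\cH$. It has the right inverse $Zq\equiv\sum_jq_j(\sigma_j-\sigma_0)$. If $x$ belongs to an observation set, then $n_h(x,\cdot)$ has a constant value $n_h^j(x)$ on $\Gamma_j$. For $i,j\in\{1,\dots,K\}$ we set
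\[
(L_h)_{i,j}\equiv n_h^{i,j}-n_h^{i,0}-n_h^{0,j}+n_h^{0,0}\,,\qquad
s_h(x)_j\equiv n_h^j(x)-n_h^0(x)-n_h^{0,j}+n_h^{0,0}\,,
\]
and $L(t)\equiv\sum_ht_hL_h$, $s(t)\equiv\sum_ht_hs_h$. Since $\mu(\Gamma_0)=-\sum_{j\ge1}\mu(\Gamma_j)$ on $\cM_0$, Lemma \ref{constant} and \eqref{Sdef} give
\begin{equation}\label{rank}
N_h=Q^tL_hQ\,,\qquad S_h=s_h^tQ\,.
\end{equation}
In particular, the integer matrices $L_h$ are positive semidefinite.

\begin{thm}\label{finite}
Assume \eqref{fin} and let $X$ be an observation set. There exist holomorphic maps $U$, $V$, $F$, $R$ on $P\times\widetilde P$, with values in $C(X;\C)$, $C(X;\C)^K$, $\C^K$, and the symmetric $K\times K$ matrices, such that for all $\eps\in P^*$ the matrix $\Lambda(\eps)\equiv L(\ell)+R[\eps]$ is positive definite and
\begin{equation}\label{UVF}
u_\eps\circ\Phi_\eps=U[\eps]+\bigl(V[\eps]+s(\ell)\bigr)^t\Lambda(\eps)^{-1}F[\eps]\qquad\text{on }X\,.
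\end{equation}
In particular, for every open polydisc contained in $P$, the Taylor series in $(\eps,\bar\eps)$ of these maps at its centre converge throughout the polydisc.
\end{thm}
\begin{proof}
Let $\mu\in\Ker Q$. By \eqref{rank}, the pluriharmonic function $\langle B[\eps]\mu,\mu\rangle$ equals $\langle E(\eps)\mu,\mu\rangle$ on $P^*$. So it is nonnegative on $P$ and equals $\|\mu\|^2$ at $\eps^*$. By Harnack's inequality, $B[\eps]$ is coercive on $\Ker Q$ for every $\eps\in P$. By \eqref{realpart} and Lemma \ref{accretive}, the compression of $B[z,w]$ to $(\Ker Q)_\C$ is invertible on the whole of $P\times\widetilde P$. We denote by $G[z,w]$ its inverse, extended by zero on the orthogonal complement. The maps
\[
Y\equiv(I-GB)Z\,,\quad R\equiv Y^tBY\,,\quad F\equiv Y^t\ff\,,\quad V^t\equiv JY\,,\quad U\equiv\int f\,d\sigma+JG\ff
\]
are holomorphic. Note that $Yq$ is the unique element of $\cH_\C$ such that
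\begin{equation}\label{Y}
QYq=q\,,\qquad\langle BYq,\mu\rangle=0\quad\forall\mu\in\Ker Q\,.
\end{equation}
For $\eps\in P^*$, the decomposition $\cH=\Ker Q\oplus\Ran Y[\eps]$ is therefore orthogonal for the form of $E(\eps)$, and $Y[\eps]^tE(\eps)Y[\eps]=\Lambda(\eps)$. Hence $\Lambda(\eps)$ is positive definite and
\begin{equation}\label{block}
E(\eps)^{-1}=G[\eps]+Y[\eps]\Lambda(\eps)^{-1}Y[\eps]^t\,,\qquad\Lambda(\eps)^{-1}=QE(\eps)^{-1}Q^t\,.
\end{equation}
We substitute in \eqref{pointwise}. Since $S(\ell)G=0$ and $S(\ell)Y=s(\ell)^t$, we obtain \eqref{UVF}.
\end{proof}

Let $\ee_1,\dots,\ee_K$ be the standard basis of $\R^K$, and let $\ee_0\equiv0$. We say that $X$ is \emph{attached to} $\Gamma_j$ if $s(t)=L(t)\ee_j$ on $X$. By Lemma \ref{constant}, this is so whenever $\Phi$ extends, subject to \eqref{H}, to a continuum which contains $X\cup\Gamma_j$ and avoids the other components.

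For smooth holes, \eqref{UVF} holds up to the boundary. Let $\Gamma_j$ be a Jordan curve of class $C^{1,\alpha}$ moved by similarities, and let $f\in C^{1,\alpha}(\Gamma_j)$. Consider a ring bounded by $\Gamma_j$ and by a smooth curve $\gamma$, and suppose that the same similarities move a neighbourhood of the closed ring without meeting the other components. In this fixed ring $u_\eps\circ\Phi_\eps$ is harmonic. Near $\gamma$ it is given by \eqref{UVF}, where $U$ and $V$ are harmonic functions and $s(\ell)=L(\ell)\ee_j$. On $\Gamma_j$ it equals
\[
f=(f-\ee_j^tF)+(R\ee_j+L(\ell)\ee_j)^t\Lambda^{-1}F\,.
\]
We extend $U$ and $V$ to the ring by solving the Dirichlet problem with their values on $\gamma$ and with the values $f-\ee_j^tF$ and $R\ee_j$ on $\Gamma_j$. By the Schauder estimates they are holomorphic with values in $C^{1,\alpha}$ of the closed ring, and \eqref{UVF} persists there.

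For the family \eqref{two} we may take as $P$ a thin complex neighbourhood of any compact rectangle of admissible real parameters. Then
\begin{equation}\label{Ltwo}
L(\ell)=\begin{pmatrix}\ell_1+\ell_2&\ell_1\\ \ell_1&\ell_1+\ell_2\end{pmatrix},
\end{equation}
and we recover the macroscopic and microscopic analyticity statements of \cite[Thm.~6.6]{DM}. We may also take as $P$ any polydisc in which the holes, now rotated as well as scaled, meet neither each other nor $\partial\Omega^o$ for $\eps_1\eps_2\ne0$. The next proposition shows that a contact does stop the analytic continuation of the operator $G$ in \eqref{block}.

\begin{prop}\label{contact}
Assume \eqref{fin}. Let $\eps^k\in P^*$ be a sequence such that $\Phi_{\eps^k}$ converges uniformly to a map $\Phi^\infty$ which is injective on each $\Gamma_j$ but not on $\Gamma$. Then $\|G[\eps^k]\|\to\infty$.
\end{prop}
\begin{proof}
Let $y=\Phi^\infty(\xi)=\Phi^\infty(\eta)$ with $\xi\in\Gamma_i$, $\eta\in\Gamma_j$, and $i\ne j$. Let $\delta_k\equiv\sup|\Phi_{\eps^k}-\Phi^\infty|>0$, and fix $r_0>0$ smaller than a quarter of the diameters of $\Phi^\infty(\Gamma_i)$ and $\Phi^\infty(\Gamma_j)$.

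For $2\delta_k\le r\le r_0$, the continua $\Phi_{\eps^k}(\Gamma_i)$ and $\Phi_{\eps^k}(\Gamma_j)$ meet all the circles of centre $y$ and radius in $[r/2,r]$. By Lemma \ref{classical} (iii), their parts in the closed disc of centre $y$ and radius $r$ have capacity at least $r/8$. Let $\alpha_{k,r}$ and $\beta_{k,r}$ be the equilibrium measures of these parts, pulled back to $\Gamma$. For $\nu_{k,r}\equiv\alpha_{k,r}-\beta_{k,r}$ we have
\[
\langle E(\eps^k)\nu_{k,r},\nu_{k,r}\rangle\le2\log(8/r)+2\log(2r)=2\log16\,.
\]
So $\mu_k\equiv\nu_{k,2\delta_k}-\nu_{k,r_0}$ belongs to $\Ker Q$, and $\|\mu_k\|^2\le\|G[\eps^k]\|\,\langle E(\eps^k)\mu_k,\mu_k\rangle\le C\|G[\eps^k]\|$.

It remains to show that $\|\mu_k\|\to\infty$. The supports of $\alpha_{k,2\delta_k}$ shrink to $\xi$. On the other hand, if $\Phi_{\eps^k}(W)$ has diameter at most $\delta<2r_0$, then $\alpha_{k,r_0}(W)^2\log(2r_0/\delta)\le\log16$. Hence $\xi$ has a neighbourhood $W$ in $\Gamma_i$ with $\alpha_{k,r_0}(W)\le1/2$ for large $k$. There are compactly supported Lipschitz functions $0\le\chi\le1$ with arbitrarily small Dirichlet integral which equal $1$ near $\xi$ and vanish on $\Gamma\setminus W$. For each of them $\int\chi\,d\mu_k\ge1/2$ when $k$ is large, and we conclude by \eqref{dual}.
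\end{proof}

This obstruction concerns the series in $(\eps,\bar\eps)$. We do not claim that the restriction to real $\eps$, or the series for one particular datum, cannot converge further.

\section{Convergent expansions of $u_\eps$ as $\eps\to0$}\label{as}

We now expand in the logarithms as well. Throughout the section $\eps\in P^*$ is close to $0$, and no relation is imposed on its coordinates. We call a function of $\eps$ a \emph{logarithmic series} if it has the form
\[
\Theta\Bigl(\eps,\bar\eps,\frac1{\lambda_1(\ell)},\dots,\frac1{\lambda_r(\ell)}\Bigr)\,,
\]
where $\Theta$ is holomorphic near the origin of $\C^{2d+r}$ and the $\lambda_k$ are distinct linear forms with nonnegative coefficients. We normalize them by $\lambda_k(\one)=1$, where $\one\equiv(1,\dots,1)$. Thus each $1/\lambda_k(\ell)$ has the form $-1/\log(|\eps_1|^{\theta_1}\cdots|\eps_m|^{\theta_m})$.

Recall that $N=N(\one)$, and let $\Pi$ be the orthogonal projection onto $\Ker N=\bigcap_h\Ker N_h$. If $\Ran N$ is closed and all the $t_h$ are positive, then $N(t)\ge(\min_ht_h)N$ is invertible on $\Ran N$. We denote by $N(t)^+$ this inverse, extended by zero on $\Ker N$. Then $\|N(\ell)^+\|=O(1/\min_h\ell_h)$. For a real linear form $\lambda$ we set
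\[
\cH_\lambda\equiv\{\psi\in\Ran N:\ N(t)\psi=\lambda(t)N\psi\ \ \forall t\in\R^m\}\,.
\]

\begin{thm}\label{logs}
For every $\Gamma$ the following statements hold.
\begin{enumerate}
\item[(i)] If $\Ran N$ is closed, then $E(\eps)^{-1}=\Psi(\eps,\bar\eps,N(\ell)^+)$, where $\Psi(z,w,W)$ is holomorphic for small $z,w\in\C^d$ and small operators $W$. If $\Ran N$ is not closed, then $E(\eps)^{-1}$ has no limit in norm as $\eps\to0$.
\item[(ii)] The operator $E(\eps)^{-1}$ is a logarithmic series with forms $\lambda_1,\dots,\lambda_r$ if and only if $\Ran N$ is closed and equal to $\cH_{\lambda_1}+\dots+\cH_{\lambda_r}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $\Ran N$ be closed and set
\[
\Psi(z,w,W)\equiv\bigl(I-\Pi+(W+\Pi)B[z,w]\bigr)^{-1}(W+\Pi)\,.
\]
At the origin, the operator to be inverted is block triangular, with diagonal blocks $I$ on $\Ran N$ and $\Pi B[0]\Pi$ on $\Ker N$. The second block is coercive by Harnack's inequality, exactly as in the proof of Theorem \ref{finite}. So $\Psi$ is holomorphic near the origin. For $W=N(\ell)^+$ we have $(W+\Pi)E(\eps)=I-\Pi+(W+\Pi)B[\eps]$, which gives the formula.

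Conversely, suppose that $E(\eps)^{-1}\to T_*$ in norm. The inequality $(\min_h\ell_h)N\le E(\eps)-B[\eps]$, tested on $E(\eps)^{-1}\psi$, shows that $\Ran T_*\subseteq\Ker N$. Hence every unit vector $\psi\perp\Ker N$ satisfies
\[
1\le\langle E(\eps)\psi,\psi\rangle\langle E(\eps)^{-1}\psi,\psi\rangle
\le\bigl(\max_h\ell_h\,\langle N\psi,\psi\rangle+\|B[\eps]\|\bigr)\,\|E(\eps)^{-1}-T_*\|\,.
\]
We fix $\eps$ such that $\|B[\eps]\|\,\|E(\eps)^{-1}-T_*\|\le1/2$. Then $\langle N\psi,\psi\rangle$ is bounded away from zero, and $\Ran N$ is closed.

(ii) Suppose that the condition holds. The closed spaces $\cH_{\lambda_k}$ are mutually orthogonal for the equivalent scalar product $\langle N\cdot,\cdot\rangle$ of $\Ran N$. If $\pi_k$ are the corresponding projections, then $N(\ell)^+=\sum_k\lambda_k(\ell)^{-1}\pi_kN(\one)^+$, and (i) gives a logarithmic series.

Suppose now that $E(\eps)^{-1}$ is a logarithmic series. It has a limit in norm, so $\Ran N$ is closed. From $N(\ell)E^{-1}=I-BE^{-1}$ we get
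\[
(I-\Pi)E^{-1}=N(\ell)^+-N(\ell)^+BE^{-1}\,.
\]
This operator and its transpose $E^{-1}(I-\Pi)$ are $O(\|N(\ell)^+\|)$. Therefore
\[
(I-\Pi)E^{-1}(I-\Pi)=N(\ell)^++O(\|N(\ell)^+\|^2)\,.
\]
Let $t\in\,]0,\infty[^m$. Take $\eps_h=e^{-\tau t_h}$ for $h\le m$ and $\eps_h=0$ for $h>m$, and let $\tau\to\infty$. Comparing the coefficients of $1/\tau$, we find real operators $D_k$ on $\Ran N$, independent of $t$, such that $N(t)^+=\sum_kD_k/\lambda_k(t)$ on $\Ran N$. Thus
\[
I=\sum_k\frac{N(t)D_k}{\lambda_k(t)}\qquad\text{on }\Ran N
\]
as an identity of rational functions of $t$. The forms $\lambda_k$ are pairwise non-proportional, so $N(t)D_k$ must vanish on $\{\lambda_k=0\}$. Applying this to $t-\lambda_k(t)\one$, we obtain $N(t)D_k=\lambda_k(t)ND_k$, that is, $\Ran D_k\subseteq\cH_{\lambda_k}$. Since $\sum_kD_k=N(\one)^+$ maps onto $\Ran N$, the proof is complete.
\end{proof}

\begin{cor}\label{finitelogs}
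Assume \eqref{fin}. The following statements hold.
\begin{enumerate}
\item[(i)] Near $0$, the operator $E(\eps)^{-1}$ is a convergent power series in $\eps$, $\bar\eps$, and finitely many rational functions of $\ell$ which are homogeneous of degree $-1$ and tend to $0$ with $\eps$. If $L(\one)$ is invertible, one can take the entries of $L(\ell)^{-1}$.
\item[(ii)] It is a logarithmic series if and only if there is an invertible real matrix $O$ such that all the matrices $O^tL_hO$ are diagonal. One can then take as $\lambda_k(\ell)$ the normalized nonzero diagonal entries of $O^tL(\ell)O$. Such a matrix always exists if $m\le2$.
\item[(iii)] If an observation set $X$ is attached to some $\Gamma_j$, then $u_\eps\circ\Phi_\eps$ has a convergent expansion in $C(X)$ in the same variables as $E(\eps)^{-1}$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{rank}, $N$ has finite rank, and $Q$ maps $\Ran N$ isomorphically onto a complement of $\Ker L(\one)$. This isomorphism carries the form of $N(t)$ to that of $L(t)$. So (i) follows from Theorem \ref{logs} (i), by taking the entries of $N(\ell)^+$ in a basis.

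The condition of Theorem \ref{logs} (ii) says that the forms of the $N_h$ have a common diagonalizing basis, which gives the criterion in (ii). If $m\le2$, it suffices to diagonalize the form of $N_1$ with respect to the scalar product $\langle N\cdot,\cdot\rangle$ of $\Ran N$.

In (iii) we have $s(\ell)^t\Lambda^{-1}=\ee_j^t(I-R\Lambda^{-1})$, and we conclude by \eqref{UVF} and \eqref{block}.
\end{proof}

We apply this to the two holes \eqref{two}. We assume only that $\partial\Omega^o$, $\partial\Omega_1$, and $\partial\Omega_2$ are continua, with Lipschitz data $f^o$, $f_1$, and $f_2$. Let $u^o$ be the solution in $\Omega^o$ with datum $f^o$. Let $\cG$ be the positive Green function of $\Omega^o$ with singularity $\log(1/|x-y|)$. Let $m_j\equiv\int f_j\,d\nu_j$, where $\nu_j$ is the equilibrium measure of $\partial\Omega_j$.

\begin{prop}\label{twoholes}
Let $x\in\Omega^o\setminus\{0\}$ and $\xi\notin{\rm cl}\,\Omega_j$. For all small real nonzero $\eps_1$ and $\eps_2$, the values $u_\eps(x)$ and $u_\eps(\eps_1p^j+\eps_1\eps_2\xi)$ are convergent power series in $\eps_1$, $\eps_2$, and the two functions \eqref{gauges}. Moreover, as $(\eps_1,\eps_2)\to0$,
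\[
u_\eps(x)=u^o(x)+\frac1{2\ell_1+\ell_2}\Bigl\{\bigl(m_1+m_2-2u^o(0)\bigr)\cG(x,0)+O\Bigl(|\eps_1|+\frac1{\ell_2}\Bigr)\Bigr\}\,.
\]
\end{prop}
\begin{proof}
The matrix \eqref{Ltwo} has the constant eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $2\ell_1+\ell_2$ and $\ell_2$. Reading off the orders of vanishing, we see that the two moving points are attached to $\Gamma_0=\partial\Omega^o$ and to $\Gamma_j$. So the first assertion follows from Corollary \ref{finitelogs}.

Let $\omega^o_x$ be the harmonic measure of $\Omega^o$. For $\mu\in\cM_0$, equality \eqref{mean} gives
\[
v_\eps[\mu](x)-\langle E(\eps)\mu,\omega_x^o-\sigma\rangle=\int_{\Gamma_1\cup\Gamma_2}\cG(x,\Phi_\eps(\eta))\,d\mu(\eta)\,.
\]
On $\Gamma_i$, the integrand differs from $\cG(x,\eps_1p^i)$ by $O(|\eps_1\eps_2|)$ in the Lipschitz norm. We pass by density to $\mu=E(\eps)^{-1}\ff$, which stays bounded. With $q\equiv Q\mu=\Lambda(\eps)^{-1}F[\eps]=O(1/\ell_2)$, we obtain
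\begin{equation}\label{far}
u_\eps(x)-u^o(x)=(q_1+q_2)\,\cG(x,0)+O(|\eps_1|/\ell_2)\,.
\end{equation}
Adding the two rows of $L(\ell)q=F[\eps]-R[\eps]q$, we get
\[
(2\ell_1+\ell_2)(q_1+q_2)=F_1[0]+F_2[0]+O(|\eps_1|+1/\ell_2)\,.
\]
The kernel of $B[0]$ is $\log(1/|\eta-\eta'|)$ when both points lie on the same one of the three boundaries. It is constant on $\partial\Omega_1\times\partial\Omega_2$, and it is $\log(1/|\eta'|)$ for $(\eta,\eta')\in\partial\Omega_i\times\partial\Omega^o$. By Lemma \ref{classical} (ii) and (iii), the measure $\nu_i-\omega^o_0$ satisfies \eqref{Y} at $\eps=0$ with $q=\ee_i$. Hence $F_i[0]=m_i-u^o(0)$. Finally, $(2\ell_1+\ell_2)|\eps_1|/\ell_2=O(|\eps_1|+1/\ell_2)$.
\end{proof}

The logarithms that occur need not be those of the sizes or of the distances. If we give the second hole in \eqref{two} the size $\eps_1^2\eps_2$, then $\det L(\ell)=\ell_1^2+3\ell_1\ell_2+\ell_2^2$. The variables of the series are now
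\[
\frac1{\log\bigl(|\eps_1|\,|\eps_2|^{(3\pm\sqrt5)/2}\bigr)}\,.
\]
If instead we give it the independent size $\eps_1\eps_3$, then $\det L(\ell)=\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3$. This quadratic form has rank three and is not a product of linear forms. So the solution operator is not a logarithmic series, and the bound $m\le2$ in Corollary \ref{finitelogs} is optimal. The failure is visible at a single point. For $f^o=0$, $f_1=f_2=1$, and $\eps_h=e^{-\tau t_h}$, the computation leading to \eqref{far} gives
\[
\lim_{\tau\to\infty}\tau\,u_\eps(x)=\frac{t_2+t_3}{t_1t_2+t_1t_3+t_2t_3}\,\cG(x,0)\,,
\]
which is not a linear combination of reciprocals of linear forms.

We end with two examples which have infinitely many holes and $m=d=1$. In this case Theorem \ref{logs} says that $E(\eps)^{-1}$ is a convergent series in $\eps$, $\bar\eps$, and $1/\log|\eps|$ exactly when $\Ran N$ is closed. Both alternatives occur. We denote by $\sigma_0$ the uniform probability measure on $\partial\D$.

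For the Cantor set in \eqref{cantor}, $n_1(\xi,\eta)$ is the first index at which the signs of $\xi$ and $\eta$ differ, and $\re a(0;\xi,\eta)=(n_1-1)\log2$. Both kernels vanish when exactly one of the points is on $\partial\D$. Modulo $\Ker N$, we may assume that $\mu\in\cM_0$ restricts on $\partial\D$ to a multiple of $\sigma_0$, which has zero energy. Then $\langle B[0]\mu,\mu\rangle\le\log2\,\langle N\mu,\mu\rangle$, and \eqref{coercive} shows that $\Ran N$ is closed. The series thus converges in spite of the infinitely many scales.

Let instead $\Gamma(\eps)$ consist of $\partial\D$, the origin, and the circles $2^{-j}+\eps e^{-j^2}\partial\D$ with $j\ge3$. Let $\sigma_j$ be the uniform probability measure on the $j$-th circle. Here $\langle N\mu,\mu\rangle$ is the sum of the squares of the masses of the small circles, so it equals $1$ for $\mu=\sigma_j-\sigma_0$. Every element of $\sigma_j-\sigma_0+\Ker N$ gives mass $1$ to the $j$-th circle. By \eqref{dual}, with a logarithmic cut-off in the annulus $e^{-j^2}<|y-2^{-j}|<2^{-j-2}$, its norm is at least $cj$ with $c>0$ independent of $j$. Hence $\Ran N$ is not closed. For this family no series in $1/\log|\eps|$ represents the solution operator, while the expansion of Theorem \ref{main} and the bound \eqref{error} remain valid.

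\begin{thebibliography}{99}

\bibitem{ABLM} L.~Abatangelo, V.~Bonnaillie-No\"el, C.~L\'ena, and P.~Musolino, Asymptotic behavior of $u$-capacities and singular perturbations for the Dirichlet-Laplacian, {\it ESAIM Control Optim. Calc. Var.} 27 (2021); arXiv:1911.06686.

\bibitem{BDL} V.~Bonnaillie-No\"el, M.~Dambrine, and C.~Lacave, Interactions between moderately close inclusions for the two-dimensional Dirichlet-Laplacian, {\it Appl. Math. Res. Express} (2016), 1--23; arXiv:1502.07070.

\bibitem{BDTV} V.~Bonnaillie-No\"el, M.~Dambrine, S.~Tordeux, and G.~Vial, Interactions between moderately close inclusions for the Laplace equation, {\it Math. Models Methods Appl. Sci.} 19 (2009), 1853--1882.

\bibitem{CDDM} M.~Costabel, M.~Dalla Riva, M.~Dauge, and P.~Musolino, Converging expansions for Lipschitz self-similar perforations of a plane sector, {\it Integral Equations Operator Theory} 88 (2017), 401--449.

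\bibitem{DLM} M.~Dalla Riva, M.~Lanza de Cristoforis, and P.~Musolino, {\it Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach}, Springer, 2021.

\bibitem{DM} M.~Dalla Riva and P.~Musolino, The Dirichlet problem in a planar domain with two moderately close holes, {\it J. Differential Equations} 263 (2017), 2567--2605; arXiv:1705.02142.

\bibitem{Lk} N.~S.~Landkof, {\it Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{La} M.~Lanza de Cristoforis, Asymptotic behavior of the solutions of the Dirichlet problem for the Laplace operator in a domain with a small hole. A functional analytic approach, {\it Analysis (Munich)} 28 (2008), 63--93.

\bibitem{MSS} R.~Ma\~n\'e, P.~Sad, and D.~Sullivan, On the dynamics of rational maps, {\it Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 193--217.

\bibitem{MM} V.~Maz'ya and A.~Movchan, Asymptotic treatment of perforated domains without homogenization, {\it Math. Nachr.} 283 (2010), 104--125.

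\bibitem{Po} S.~Pouliasis, Continuity of condenser capacity under holomorphic motions, {\it Canad. Math. Bull.} 64 (2021), no.~2.

\bibitem{Ra} T.~Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{RYA} T.~Ransford, M.~Younsi, and W.-H.~Ai, Continuity of capacity of a holomorphic motion, {\it Adv. Math.} 374 (2020), 107376.

\bibitem{An} {\it Real analyticity of logarithmic capacity under holomorphic motions}, preprint, arXiv:2612.45719.

\bibitem{Ro} B.~Rodin, Behavior of the Riemann mapping function under complex analytic deformations of the domain, {\it Complex Variables Theory Appl.} 5 (1986), 189--195.

\bibitem{ST} E.~B.~Saff and V.~Totik, {\it Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Sc} W.~Schmid, Variation of Hodge structure: the singularities of the period mapping, {\it Invent. Math.} 22 (1973), 211--319.

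\bibitem{WHK} M.~J.~Ward, W.~D.~Henshaw, and J.~B.~Keller, Summing logarithmic expansions for singularly perturbed eigenvalue problems, {\it SIAM J. Appl. Math.} 53 (1993), 799--828.

\end{thebibliography}

\end{document}
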